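\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newenvironment{para}[1]{\par\medskip\noindent\refstepcounter{thm}%
\textbf{\thethm\ #1}\ \ignorespaces}{\par\medskip}

\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}

\title{Mal'cev's problem on hereditary operations\\ for Lie algebras and associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mal'cev asked whether the direct and the free product are the only associative operations on groups in which subgroups of the factors generate their own product. Adian showed that there are others. We solve the same problem for linear algebras. On Lie algebras over an infinite field, the direct and the free product are the only such operations. On unital associative algebras over any field there are only the tensor product and the free product, and without units there are exactly five operations. Neither commutativity nor functoriality of the operation is assumed. The proof has three ingredients. A polarisation argument shows that heredity implies functoriality. Next, a relation between two factors can be differentiated with respect to one of them. Finally, associativity turns the derivative of a shortest relation into a law which is linear in a third factor, and such laws leave only the operations listed.
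\end{abstract}

\setcounter{section}{-1}
\section{Introduction and overview of results}

The direct product and the free product of groups share three properties. Each is generated by copies of its factors, each is associative, and each is \emph{hereditary}: subgroups of the factors generate their own product. Kurosh asked for further associative operations, and Golovin~\cite{Golovin} found the nilpotent products, which Moran~\cite{Moran} extended to the verbal products. These new operations fail to be hereditary. If associativity is not required, there are many hereditary operations, see Ashmanov and Bronshtein~\cite{AB}. Mal'cev's problem was to decide whether any third operation has all three properties; the early history is in \cite[\S6.4]{MKS}. The answer came from the theory of Burnside groups. Adian~\cite{Adian76,Adian10} showed that his periodic products of large odd exponent are associative and hereditary, and other examples were constructed by Ol'shanskii~\cite{Ol} and Ivanov~\cite{Ivanov}.

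The problem has the same meaning for Lie algebras and for associative algebras, where it asks for all the ways of combining algebras that are associative and respect subalgebras. As for groups, either axiom alone admits further operations (see \ref{sharp}). We know of no earlier work which decides what happens when both are imposed. In this paper we find all the operations that satisfy both. For Lie algebras the answer is the opposite of Adian's answer for groups.

The lists we obtain for associative algebras, of two operations with units and five without, have a counterpart in noncommutative probability. There Speicher~\cite{Speicher}, Ben Ghorbal and Sch\"urmann~\cite{BGS} and Muraki~\cite{Muraki} classified the notions of independence, with the same counts; see Franz~\cite{Franz} for a categorical account. In those theorems the algebra is always the free product, and the unknown is a linear functional on it. Here the algebra is the unknown, and the proofs are independent of theirs.

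One case is left open, that of Lie algebras over a finite field.

\medskip

Fix a field $k$. The word \emph{algebra} means either a Lie algebra over $k$ (the \emph{Lie case}) or an associative $k$-algebra, not necessarily unital (the \emph{associative case}). We write $A*B$ for the free product, that is, the coproduct.

\begin{para}{Definition of operation.}\label{def:op}
An \emph{operation} $\circ$ assigns to each ordered pair of algebras $A,B$ a quotient $A\circ B$ of $A*B$, such that the maps $A\to A\circ B$ and $B\to A\circ B$ are injective. It is called
\begin{itemize}
\item[(1)] \emph{hereditary} if any injective homomorphisms $A\to A'$ and $B\to B'$ induce an injective homomorphism $A\circ B\to A'\circ B'$;
\item[(2)] \emph{associative} if the surjections from $A*B*C$ onto $(A\circ B)\circ C$ and onto $A\circ(B\circ C)$ always have the same kernel.
\end{itemize}
Condition (1) is known as Mal'cev's postulate. It includes invariance under isomorphisms. Operations on unital associative algebras are defined in the same way, using non-zero unital algebras, unital homomorphisms, and the unital free product $A*_kB$.
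\end{para}

\begin{para}{Five operations on associative algebras.}\label{five}
Impose on $A*B$ the following relations, for all $a\in A$ and $b\in B$.
\[
\begin{array}{lll}
\text{operation} & \text{relations} & \text{underlying space}\\ \hline
\text{free product} & \text{none} & A*B\\
\text{commuting product} & ab=ba & A\oplus B\oplus(A\otimes B)\\
\text{increasing product} & ba=0 & A\oplus B\oplus(A\otimes B)\\
\text{decreasing product} & ab=0 & A\oplus B\oplus(B\otimes A)\\
\text{direct product} & ab=ba=0 & A\oplus B
\end{array}
\]
The last column shows that these operations are hereditary. They are associative, because both bracketings of a triple product are obtained by imposing the relations on the pairs $(A,B)$, $(A,C)$ and $(B,C)$.
\end{para}

\begin{thm*}
{\upshape (Cf.\ Theorems \ref{thm:Lie}, \ref{thm:Ass} and \ref{thm:unital}.)} The associative hereditary operations are the following.
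\begin{itemize}
\item[(1)] On Lie algebras over an infinite field: the direct product and the free product.
\item[(2)] On associative algebras over any field: the five operations of {\upshape\ref{five}}.
\item[(3)] On unital associative algebras over any field: the tensor product and the free product.
\end{itemize}
\end{thm*}

The first two sections treat the Lie case and the associative case together. In Section~\ref{sec:fun} we use the fact that a relation depends polynomially on the elements occurring in it. Its image under an arbitrary homomorphism is therefore an alternating sum of its images under injective ones.

\begin{prop*}
{\upshape (Cf.\ Corollary \ref{cor:fun}.)} A hereditary operation is functorial with respect to all homomorphisms.
\end{prop*}

Section~\ref{sec:diff} contains the main step. Given a relation between $A$ and $B$, we apply an inner derivation to $B$ while keeping $A$ fixed, and show that the result is again a relation. We take the inner derivation given by an element $x$ of a third algebra $X$, which produces a relation in $A\circ(B\circ X)$. Read in $(A\circ B)\circ X$, this relation is linear in $x$. It is non-trivial if the original relation was as short as possible.

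\begin{thm*}
{\upshape (Cf.\ Theorem \ref{thm:linear}.)} In cases {\upshape(1)} and {\upshape(2)}, every associative hereditary operation other than the free product has a linear law: there are an algebra $C$ and a non-trivial identity $\sum_i u_ixv_i=0$, with coefficients in the enveloping algebra of $C$, which holds for every element $x$ of every second factor $X$.
\end{thm*}

It then remains to analyse linear laws. For Lie algebras they force the factors to commute (Section~\ref{sec:Lie}). For associative algebras they imply the identity $a[c,x]a'=0$, from which a second use of associativity removes the outer letters (Section~\ref{sec:Ass}). Section~\ref{sec:unital} deduces the unital theorem and a consequence for arbitrary monoidal structures. Differentiating a relation over a finite field needs a separate argument, which is given for associative algebras in the appendix. The only result we use without proof, apart from the normal form in a free product, is the Poincar\'e--Birkhoff--Witt (PBW) theorem.

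\section{Functoriality of hereditary operations}\label{sec:fun}

\begin{para}{Envelopes.}
For an associative algebra $G$, let $G^+=k\oplus G$ be the result of adjoining a new unit. For an algebra $A$, put $E(A)=A$ in the associative case. In the Lie case let $E(A)$ be the augmentation ideal of the universal enveloping algebra, so that $E(A)^+=U(A)$. In the Lie case an associative algebra is regarded as an algebra by means of the commutator.

The functor $E$, with values in associative algebras, is a left adjoint, so $E(A*B)=E(A)*E(B)$. By the PBW theorem, $A$ embeds in $E(A)$, and $E$ preserves injections.
\end{para}

\begin{para}{Words and length.}
The free product $G*H$ of two associative algebras is the direct sum of the alternating tensor products
\[
G,\quad H,\quad G\otimes H,\quad H\otimes G,\quad G\otimes H\otimes G,\quad\dots
\]
A pure tensor in one of these is a \emph{word}, and its factors are its \emph{syllables}. The \emph{length} of a non-zero element is the largest number of factors of a summand in which it has a non-zero component. Homomorphisms act syllable by syllable, so injections induce injections of free products.

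For $r\in G*E(B)$ and a homomorphism $\varphi:B\to B'$, we write $r^\varphi$ for the image of $r$ in $G*E(B')$. An \emph{expression} for $r$ is a way of writing it as a sum of products of elements of $G$ and elements of $B$. The latter are called the \emph{$B$-letters} of the expression.
\end{para}

\begin{para}{Hereditary systems.}
Let $G$ be an associative algebra, possibly zero. A \emph{hereditary system} over $G$ assigns to each algebra $B$ a linear subspace $K(B)\subset G*E(B)$, such that
\[
r\in K(B)\iff r^\varphi\in K(B')
\]
for every injective homomorphism $\varphi:B\to B'$ and every $r\in G*E(B)$.

The main example comes from a hereditary operation. Put
\[
K(A,B)=\ker\big(E(A)*E(B)\longrightarrow E(A\circ B)\big),
\]
and call the elements of this ideal \emph{relations}. Since $E$ preserves injections, $K(A,-)$ is a hereditary system over $E(A)$, and $K(-,B)$ is one over $E(B)$. The intersection of $K(A,B)$ with $A*B$ is the kernel of $A*B\to A\circ B$. Thus every operation other than the free product has a non-zero relation.
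\end{para}

\begin{lemma}\label{lem:pol}
Let $\varphi_0,\dots,\varphi_m:B\to B'$ be linear maps such that $\varphi_S=\varphi_0+\sum_{i\in S}\varphi_i$ is a homomorphism for every $S\subset\{1,\dots,m\}$. Suppose that $r\in G*E(B)$ has an expression with at most $m$ $B$-letters in each product. Then
\[
\sum_S(-1)^{m-|S|}\,r^{\varphi_S}
\]
is obtained by keeping the products with exactly $m$ $B$-letters, applying $\varphi_1,\dots,\varphi_m$ to these letters in each of the $m!$ possible orders, and summing.
\end{lemma}

\begin{proof}
Expand the products. A term in which the set of non-zero indices used is $T$ occurs once in $r^{\varphi_S}$ for each $S\supset T$. Its total coefficient is therefore $1$ if $T=\{1,\dots,m\}$, and $0$ otherwise.
\end{proof}

\begin{prop}\label{prop:fun}
Let $K$ be a hereditary system and $\varphi:B\to B'$ any homomorphism. If $r\in K(B)$, then $r^\varphi\in K(B')$.
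\end{prop}

\begin{proof}
Choose an expression for $r$, and an integer $m\geq1$ larger than the number of $B$-letters in any of its products. Let $\varphi_0:B\to B'\times B^m$ be $\varphi$ followed by the inclusion of $B'$, and let $\varphi_1,\dots,\varphi_m$ be the inclusions of the $m$ copies of $B$. Each $\varphi_S$ is a homomorphism, and the alternating sum in Lemma~\ref{lem:pol} is zero. For $S\neq\emptyset$ the map $\varphi_S$ is injective, so $r^{\varphi_S}\in K(B'\times B^m)$. Hence the remaining term $r^{\varphi_0}$ also belongs to $K(B'\times B^m)$. It is the image of $r^\varphi$ under the inclusion of $B'$, so $r^\varphi\in K(B')$.
\end{proof}

\begin{cor}\label{cor:fun}
For a hereditary operation, any homomorphisms $A\to A'$ and $B\to B'$ induce a homomorphism $A\circ B\to A'\circ B'$. In particular $A\circ B$ has a retraction onto each factor which kills the other factor, and there is no relation of length $1$.
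\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:fun} in each variable in turn. The retractions are induced by $B\to0$ and $A\to0$, since $A\circ0=A$ and $0\circ B=B$. If $g+h$ is a relation with $g\in E(A)$ and $h\in E(B)$, the retractions show that $g=h=0$.
\end{proof}

\section{Differentiation of relations}\label{sec:diff}

\begin{para}{Differentiable relations.}
For $z\in B$, let $\delta_z$ be the derivation of $G*E(B)$ which is zero on $G$ and sends $h\in E(B)$ to $zh-hz$. A relation $r\in K(A,B)$ is \emph{differentiable} if $\delta_zr\in K(A,B')$ for every algebra $B'$ containing $B$ and every $z\in B'$.

Heredity says that relations are preserved by automorphisms of $B$, but $\delta_z$ need not be tangent to a family of automorphisms. It becomes so after multiplication by an element of square zero. The next lemma lets us remove that element afterwards. It is an elementary form of a result of Pearcy and Topping~\cite{PT} on Hilbert space operators.
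\end{para}

\begin{lemma}\label{lem:Q}
There is a non-zero unital associative algebra $Q$ in which $1$ is a linear combination of elements of square zero.
\end{lemma}

\begin{proof}
Let $Q=\End(V\oplus V\oplus V)$ with $V$ of countably infinite dimension, and let $N$ be the span of the elements of square zero. Two non-zero orthogonal idempotents $e,f\in Q$ with isomorphic images are the diagonal matrix units of a copy of $M_2(k)$. Since
\[
e_{11}-e_{22}=(e_{11}+e_{12}-e_{21}-e_{22})-e_{12}+e_{21},
\]
and the three terms on the right have square zero, we get $e-f\in N$. If $p_1,p_2,p_3$ are the projections onto the three summands, it follows that $N$ contains $p_1-p_3$, $p_2-p_3$ and $(p_1+p_2)-p_3$. So it contains each $p_i$, and hence their sum.
\end{proof}

\begin{prop}\label{prop:diff}
Let $k$ be infinite and let $K$ be a hereditary system. Then $\delta_zK(B)\subset K(B)$ for all $B$ and all $z\in B$. In particular, every relation of a hereditary operation is differentiable.
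\end{prop}

\begin{proof}
Let $r\in K(B)$, fix an expression for $r$, and put $R=E(B)^+\otimes Q$. For $n\in Q$ define $D(n)\in G*E(R)$ as follows. In a product of the expression, replace one $B$-letter $b$ by $[z,b]\otimes n$ and every other $B$-letter $b'$ by $b'\otimes1$; then sum over all products and all choices of the letter $b$. The map $n\mapsto D(n)$ is linear.

Suppose that $n^2=0$. For each $\lambda\in k$, the formula
\[
\varphi_\lambda(b)=(1+\lambda z\otimes n)(b\otimes1)(1-\lambda z\otimes n)=b\otimes1+\lambda\,[z,b]\otimes n
\]
defines an injective homomorphism $B\to R$. So $r^{\varphi_\lambda}$ is a polynomial in $\lambda$ all of whose values lie in the subspace $K(R)$. As $k$ is infinite, its coefficients lie in $K(R)$. The coefficient of $\lambda$ is $D(n)$.

By linearity and Lemma~\ref{lem:Q} we get $D(1)\in K(R)$. But $D(1)$ is the image of $\delta_zr$ under the injection $b\mapsto b\otimes1$, so $\delta_zr\in K(B)$.
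\end{proof}

\begin{para}{Linear laws.}
A \emph{linear law} of an operation is an algebra $C$ together with a non-zero tensor $T=\sum_iu_i\otimes v_i$ in $E(C)^+\otimes E(C)^+$, such that
\[
\sum_iu_i\,x\,v_i=0\qquad\text{in }E(C\circ X)
\]
for every algebra $X$ and every $x\in X$.

The tensor constructed in the next proof is a Fox derivative of a relation. Such derivatives go back to Fox~\cite{Fox}, and for associative algebras see Lewin~\cite{Lewin}.
\end{para}

\begin{thm}\label{thm:linear}
Suppose that $k$ is infinite, or that we are in the associative case. Then every associative hereditary operation other than the free product has a linear law.
\end{thm}

\begin{proof}
Let $\ell$ be the least length of a non-zero relation, taken over all pairs of algebras. By Corollary~\ref{cor:fun} we have $\ell\geq2$. By Proposition~\ref{prop:diff} if $k$ is infinite, and by Proposition~\ref{prop:finite} in the associative case, there is a differentiable relation $r\in K(A,B)$ of length $\ell$.

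Put $F=E(A)*E(B)$. Define a linear map $\partial:F\to F^+\otimes F^+$ on words by
\[
\partial w=\sum_{w=uhv}(u\otimes hv-uh\otimes v).
\]
Here $h$ runs over the syllables of $w$ that come from $E(B)$, and $u$ and $v$ are the parts of $w$ before and after $h$, an empty part being read as $1$. Put $C=A\circ B$, and let $T=\sum_iu_i\otimes v_i$ be the image of $\partial r$ in $E(C)^+\otimes E(C)^+$.

Let $x\in X$. Since $r$ is differentiable and $B\circ X$ contains both $B$ and $x$, the element $\delta_xr$ vanishes in $E(A\circ(B\circ X))$. On a word we have
\[
\delta_xw=\sum_{w=uhv}(u\,x\,hv-uh\,x\,v).
\]
So under the isomorphism $A\circ(B\circ X)\cong C\circ X$ given by associativity, the vanishing of $\delta_xr$ says that $\sum_iu_ixv_i=0$.

It remains to show that $T\neq0$. Let $\partial'r$ be the component of $\partial r$ in $F\otimes F$, with respect to $F^+=k\oplus F$. Of any two consecutive syllables of a word $w$, exactly one comes from $E(B)$. Hence $\partial'w$ is the sum, with signs, of all the ways of cutting $w$ between two syllables, each cut occurring once. This has two consequences. First, $\partial'r$ lies in $F_{<\ell}\otimes F_{<\ell}$, where $F_{<\ell}$ is the span of the words with fewer than $\ell$ syllables. Second, $\partial'r\neq0$: its part with one syllable on the left and $\ell-1$ on the right consists, up to signs, of the two components of $r$ with $\ell$ syllables.

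By the minimality of $\ell$, the map $F_{<\ell}\to E(C)$ is injective. So the image of $\partial'r$ in $E(C)\otimes E(C)$ is non-zero, and this image is a component of $T$.
\end{proof}

\section{Linear laws for Lie algebras}\label{sec:Lie}

In this section we are in the Lie case, $k$ is infinite, and $\circ$ is a hereditary operation.

\begin{para}{The annihilator of the second factor.}
The adjoint action makes $A\circ X$ a $U(A)$-module, and we write $p\cdot x$ for this action. Put
\[
I(A)=\{\,p\in E(A)\mid p\cdot x=0\text{ in }A\circ X\text{ for all }X\text{ and all }x\in X\,\}.
\]
This is a left ideal of $E(A)$, and $I$ is a hereditary system over $G=0$. By Proposition~\ref{prop:diff}, $I(A)$ is closed under $p\mapsto zp-pz$ for $z\in A$. It is therefore a two-sided ideal.
\end{para}

\begin{lemma}\label{lem:I}
If $(C,T)$ is a linear law, then $I(C)\neq0$.
\end{lemma}

\begin{proof}
Write the coproduct of $U(C)$ as $u\mapsto\sum u_{(1)}\otimes u_{(2)}$. In $U(C\circ X)$ we have $ux=\sum(u_{(1)}\cdot x)\,u_{(2)}$. The endomorphism $u\otimes v\mapsto\sum u_{(1)}\otimes u_{(2)}v$ of $U(C)\otimes U(C)$ is bijective, its inverse being given by the same formula with the antipode applied to $u_{(2)}$. So it sends $T$ to a non-zero tensor $\sum_jp_j\otimes w_j$, where we may take the $w_j$ linearly independent and the $p_j$ non-zero. The law now reads
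\[
\sum_j(p_j\cdot x)\,w_j=0.
\]
Let $N$ be the kernel of the retraction $C\circ X\to C$. It contains each $p_j\cdot x$, and by the PBW theorem the multiplication map $U(N)\otimes U(C)\to U(C\circ X)$ is bijective. Hence $p_j\cdot x=0$ for all $j$, $X$ and $x$. Applying the retraction onto $X$, with $x\neq0$, shows that $p_j$ has zero constant term. Thus $p_j\in I(C)$.
\end{proof}

\begin{lemma}\label{lem:collapse}
If $I(C)\neq0$ for some $C$, then $\circ$ is the direct product.
\end{lemma}

\begin{proof}
Let $0\neq p\in I(C)$. Write $p$ as a combination of ordered monomials in linearly independent elements $c_1,\dots,c_m$ of $C$, and let $f$ be its leading form. This is a non-zero homogeneous polynomial in $m$ variables, of some degree $d\geq1$.

Let $M$ be the left $C$-module $U(C)$, regarded as an abelian Lie algebra, and write $\bar c$ for $c\in C$ considered as an element of $M$. For each $\lambda\in k$, the map $\varphi_\lambda(c)=c+\lambda\bar c$ is an injective homomorphism $C\to C\ltimes M$. The coefficient of $\lambda^d$ in $p^{\varphi_\lambda}$ is $f(\bar c_1,\dots,\bar c_m)$. Since $k$ is infinite, this element lies in $I(C\ltimes M)$, and hence in $I(M)$.

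Choose scalars with $f(\lambda_1,\dots,\lambda_m)\neq0$, and a linear map from $M$ to a one-dimensional algebra $ky$ which sends $\bar c_i$ to $\lambda_iy$. It is a homomorphism, so Proposition~\ref{prop:fun} gives $y^d\in I(ky)$.

Now embed $ky$ in the two-dimensional algebra $L$ with basis $y,u$ and $[y,u]=u$. In the associative algebra $E(L)/I(L)$ we have $y^d=0$, so $(\ad y)^{2d-1}=0$ there. As $u=(\ad y)^{2d-1}u$, it follows that $u\in I(L)$, and hence $u\in I(ku)$.

Every non-zero element of a Lie algebra $A$ is the image of $u$ under an injection $ku\to A$. Therefore $A\subset I(A)$, which means that $[A,X]=0$ in every $A\circ X$. So $A\circ X$ is a quotient of $A\times X$, and the two retractions show that it equals $A\times X$.
\end{proof}

Together with Theorem~\ref{thm:linear}, the two lemmas prove the first part of the main theorem.

\begin{thm}\label{thm:Lie}
Over an infinite field, the direct product and the free product are the only associative hereditary operations on Lie algebras.\qed
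\end{thm}

\section{Linear laws for associative algebras}\label{sec:Ass}

In this section we are in the associative case, $k$ is arbitrary, and $\circ$ is a hereditary operation. For a vector $v\in V$ and a functional $\psi\in V^*$, we write $v\psi$ for the operator $w\mapsto\psi(w)v$.

\begin{lemma}\label{lem:zero}
If $ab=0$ in some $A\circ B$, with $a\in A$ and $b\in B$ both non-zero, then $A'B'=0$ in every $A'\circ B'$. Likewise, if $ba=0$ for one such pair, then $B'A'=0$ in every $A'\circ B'$.
\end{lemma}

\begin{proof}
The right ideals $J(B')=\{w\in B'\mid aw=0\text{ in }A\circ B'\}$ form a hereditary system over $0$. Embed $B$ in $\End(V)$, where $V=B^+$, and choose $v$ and $\psi$ with $\psi(bv)=1$. Then $b\cdot v\psi$ is a non-zero idempotent in $J(\End V)$. Any two non-zero idempotents span isomorphic algebras, so $1\in J((B')^+)$ for every $B'$. Hence $J(B')=B'$ for every $B'$.

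Next fix $b'\in B'$, and consider the hereditary system of left ideals
\[
A'\longmapsto\{w\in A'\mid wb'=0\text{ in }A'\circ B'\}.
\]
We have just seen that its value at $A$ contains $a$. The same argument, with left multiples in place of right multiples, shows that its value at any $A'$ is all of $A'$. The second statement is the mirror image of the first.
\end{proof}

\begin{lemma}\label{lem:idem}
Suppose that $\circ$ has a linear law. Then $exf=0$ in $A\circ X$ for all non-zero orthogonal idempotents $e,f\in A$ and all $x\in X$.
\end{lemma}

\begin{proof}
Fix $x\in X$. By heredity it is enough to find one algebra $A$ and one such pair with $exf=0$, since every such pair spans a copy of $k\times k$.

Let $(C,\sum_ic_i\otimes c_i')$ be the law. Embed $C^+$ unitally in $A=\End(V)$, with $V$ of infinite dimension. Identify $V\otimes V^*$ with the space of operators of finite rank, and let $W$ be the subspace of those $\sum_i\beta_i\alpha_i$, with $\beta_i\in V$ and $\alpha_i\in V^*$, for which
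\[
\sum_i(u\alpha_i)\,x\,(\beta_i\psi)=0\quad\text{in }A\circ X,\qquad\text{for all }u\in V,\ \psi\in V^*.
\]
Multiplying the law by $u\phi$ on the left and by $v\psi$ on the right shows that $\sum_i(c_i'v)(\phi c_i)\in W$ for all $v\in V$ and $\phi\in V^*$. These operators are not all zero, since $\sum_ic_i\otimes c_i'\neq0$. So $W$ contains some $\tau\neq0$. Automorphisms of $A$ extend to automorphisms of $A\circ X$ fixing $X$, so $W$ is stable under conjugation by invertible operators.

Choose $\xi\in V^*$ with $\alpha:=\xi\tau\neq0$. As $V$ has infinite dimension, there is a non-zero vector $w$ killed by both $\tau$ and $\xi$. The operator $n=w\xi$ satisfies $n^2=0$ and $\tau n=0$. Hence $W$ contains
\[
(1+n)\tau(1-n)-\tau=n\tau=w\alpha .
\]
Choose $u$ with $\alpha(u)=1$. Since $\alpha(w)=0$, the vectors $u$ and $w$ are independent, so there is $\psi$ with $\psi(w)=1$ and $\psi(u)=0$. Then $e=u\alpha$ and $f=w\psi$ are non-zero orthogonal idempotents, and $w\alpha\in W$ gives $exf=0$.
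\end{proof}

\begin{prop}\label{prop:sandwich}
Suppose that $\circ$ has a linear law. Then $a[c,x]a'=0$ in $A\circ X$ for all $a,c,a'\in A$ and $x\in X$.
\end{prop}

\begin{proof}
We compute in $M_2(A^+)\circ X$. For $c\in A^+$, the elements $e_{11}+ce_{12}$ and $e_{22}-ce_{12}$ are non-zero orthogonal idempotents, so
\[
(e_{11}+ce_{12})\,x\,(e_{22}-ce_{12})=0.
\]
Two of the four terms of this product vanish, because $e_{11}xe_{22}=e_{22}xe_{11}=0$. What remains is
\[
(ce_{12})\,x\,e_{22}=e_{11}\,x\,(ce_{12}).
\]
Multiply the case $c=1$ of this equation on the left by $ce_{11}$, and compare with the general case. This gives $(ce_{11})\,x\,e_{12}=e_{11}\,x\,(ce_{12})$. Now multiply by $ae_{11}$ on the left and by $a'e_{21}$ on the right, to get
\[
(ace_{11})\,x\,(a'e_{11})=(ae_{11})\,x\,(ca'e_{11}).
\]
This is the required identity for the copy $Ae_{11}$ of $A$.
\end{proof}

\begin{thm}\label{thm:Ass}
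Over any field, the five operations of {\upshape\ref{five}} are the only associative hereditary operations on associative algebras.
\end{thm}

\begin{proof}
Let $\circ$ be such an operation, other than the free product. It has a linear law by Theorem~\ref{thm:linear}. We first show that one of the rules $ab=0$, $ba=0$, $ab=ba$ holds in every $A\circ B$.

Suppose that the first two rules both fail. By Lemma~\ref{lem:zero}, non-zero elements of different factors then always have non-zero product, in either order. Let $X_1,X_2$ be algebras with non-zero elements $x_1,x_2$, and let $a\in A$ and $b\in B$. Proposition~\ref{prop:sandwich} gives
\[
x_1\,[a,b]\,x_2=0\qquad\text{in }\big(X_1\circ(X_2\circ A)\big)\circ B.
\]
By associativity, the same equation holds in $X_1\circ\big(X_2\circ(A\circ B)\big)$. There it says that $x_1$ annihilates the element $[a,b]x_2$ of the second factor, so $[a,b]x_2=0$ in $X_2\circ(A\circ B)$. This is again a product of elements of different factors, so $[a,b]=0$ in $A\circ B$, and the third rule holds.

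It remains to exclude further relations. If $ab=0$ and $ba=0$ both hold, then $A\circ B$ is a quotient of $A\times B$, and the retractions show that it equals $A\times B$. Otherwise we may assume, up to mirror image, that one of the rules $ba=0$ and $ab=ba$ holds, and that $ab\neq0$ whenever $a$ and $b$ are non-zero. We must show that the surjection $A\oplus B\oplus(A\otimes B)\to A\circ B$ is injective.

Suppose that $a+b+\sum_ia_ib_i=0$, with the $b_i$ linearly independent. The retractions give $a=b=0$. Embed $B$ as $Be_{11}$ in $M_2(B^+)$ and multiply on the right by $e_{12}$. This gives $\sum_ia_i\,(b_ie_{12})=0$ in $A\circ P$, where $P=Be_{12}$. As $P$ has zero multiplication, all its linear endomorphisms are homomorphisms. Applying Corollary~\ref{cor:fun} to suitable projections, we get $a_i\,(b_ie_{12})=0$ for each $i$. Hence every $a_i$ is zero.
\end{proof}

\section{Unital algebras and monoidal structures}\label{sec:unital}

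\begin{para}{Forgetting the unit.}\label{forget}
Let $\odot$ be an associative hereditary operation on unital associative algebras. For associative algebras $A$ and $B$ we have $A^+*_kB^+=(A*B)^+$. Define $A\circ B$ to be the image of $A*B$ in $A^+\odot B^+$. This is a hereditary operation.
\end{para}

\begin{lemma}\label{lem:forget}
The operation $\circ$ is the commuting product or the free product.
\end{lemma}

\begin{proof}
We claim that $1\notin A\circ B$. Otherwise, put $A'=A\times k$. By heredity, $A\circ B$ contains an identity element for $A'\circ B$. The retraction onto $A'$ takes it to an identity element for $A'$ lying in $A\times0$, which is absurd.

Thus $A^+\odot B^+=(A\circ B)^+$, and $\circ$ inherits associativity from $\odot$. By Theorem~\ref{thm:Ass} it is one of the five operations. Let $a$ and $b$ be the non-zero idempotents of the two factors of $k\circ k$. The second factor of $k^+\odot k^+$ has a unital automorphism exchanging $b$ and $1-b$. So $ab=0$ would imply $a(1-b)=0$, and hence $a=0$. In the same way $ba\neq0$. This excludes three of the five operations.
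\end{proof}

\begin{thm}\label{thm:unital}
Over any field, the tensor product and the free product are the only associative hereditary operations on unital associative algebras.
\end{thm}

\begin{proof}
Let $\odot$ and $\circ$ be as in \ref{forget}, and let $A$ and $B$ be unital.

Suppose first that $\circ$ is the commuting product. Each of the ideals $A\times0$ and $0\times A$ of $A\times A$ spans, together with the unit, a copy of $A^+$. The same holds for $B$. So in $(A\times A)\odot(B\times B)$, each of the two ideals of the first factor generates a copy of $A\circ B$ with each of the two ideals of the second. In particular the two factors commute. Embedding $A$ and $B$ diagonally, we see that $A\odot B$ is a quotient of $A\otimes B$. If $\sum_ia_ib_i=0$ in $A\odot B$, multiply its diagonal image by the idempotents $(1,0)$ of both factors. This gives $\sum_i(a_i,0)(b_i,0)=0$ in a copy of $A\circ B$, so $\sum_ia_i\otimes b_i=0$. Hence $A\odot B=A\otimes B$.

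Suppose now that $\circ$ is the free product, and that $r$ is a non-zero element of the kernel of $A*_kB\to A\odot B$. Choose bases of $A$ and $B$ containing $1$. The alternating words in the other basis elements, including the empty word, form a basis of $A*_kB$. Let $q$ be the largest number of syllables from $B$ in a basis word occurring in $r$. As $A$ embeds in $A\odot B$, we have $q\geq1$.

Let $R=M_{q+1}(B*_kk[z])$, with rows and columns numbered from $0$. Define linear maps $B\to R$ by letting $\varphi_0(b)$ be the scalar matrix $b$, and
\[
\varphi_i(b)=[z,b]\,e_{0i}\qquad(1\leq i\leq q).
\]
Each $\varphi_S$ is a unital embedding, being $\varphi_0$ followed by conjugation by $1+\sum_{i\in S}ze_{0i}$. So the alternating sum of the $r^{\varphi_S}$ vanishes in $A\odot R$. The expansion of Lemma~\ref{lem:pol} applies without change. It shows that this sum lies in $A*_kP^+$, where $P$ is the span of the images of $\varphi_1,\dots,\varphi_q$, a subalgebra with zero multiplication. The sum is non-zero, because the elements $[z,b]e_{0i}$, for basis elements $b\neq1$, are linearly independent.

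We thus have a non-zero element in the kernel of $A*_kP^+\to A\odot P^+$. Repeating the construction in the first variable gives an algebra $P'$ and a non-zero element of $P'*P$ which vanishes in $(P')^+\odot P^+$. This contradicts $P'\circ P=P'*P$. Hence $A\odot B=A*_kB$.
\end{proof}

\begin{para}{Monoidal structures.}
The classification also applies to products which are not generated by their factors. Consider one of the three classes of algebras in the main theorem, as a category whose morphisms are the injective homomorphisms. Let $\boxtimes$ be a monoidal structure on it whose unit is the initial algebra, which is $0$ without units and $k$ with units. The unit constraints give embeddings of $A$ and $B$ in $A\boxtimes B$.
\end{para}

\begin{cor}
The subalgebra of $A\boxtimes B$ generated by $A$ and $B$ is given by one of the operations of the main theorem, the same one for all $A$ and $B$.
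\end{cor}

\begin{proof}
Call this subalgebra $A\circ B$. The operation $\circ$ is hereditary because $\boxtimes$ is a functor on injections. For the same reason $(A\circ B)\circ C$ and $A\circ(B\circ C)$ are the subalgebras generated by the three factors in $(A\boxtimes B)\boxtimes C$ and $A\boxtimes(B\boxtimes C)$. The associator is compatible with the three embeddings, by its naturality and the coherence of the unit constraints. So $\circ$ is associative.
\end{proof}

\begin{para}{Neither axiom can be dropped.}\label{sharp}
The following examples work in both the Lie case and the associative case. Let $n\geq3$.

The words with at least $n$ syllables span an ideal of $E(A)*E(B)$. The image of $A*B$ in the quotient is a hereditary operation which is not on our lists.

The image of $A*B$ in $A\times B\times(A*B)/(A*B)^n$ is the analogue of Golovin's nilpotent product. It is associative, since both triple products are the image of $D=A*B*C$ in $A\times B\times C\times D/D^n$. It agrees with the direct product when $A^2=A$, but not in general, so it too is missing from our lists.
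\end{para}

\appendix
\section*{Appendix A: Differentiation over finite fields}
\setcounter{section}{1}
\setcounter{thm}{0}

The proof of Proposition~\ref{prop:diff} recovers the coefficients of a polynomial from its values, which is impossible over a finite field. For associative algebras we can instead move a relation into a matrix algebra, where the terms of higher order are themselves relations. Throughout the appendix we are in the associative case, $k$ is arbitrary, and $\circ$ is hereditary. Only Section~\ref{sec:fun} is used.

\begin{para}{Null tuples and multilinear forms.}
A tuple $s=(s_1,\dots,s_q)$ in an algebra $R$ is \emph{null} if $s_is_j=0$ for all $i$ and $j$. Fix a basis of $A$. A \emph{multilinear form} $\rho$ is a linear combination of words in which basis elements of $A$ alternate with variables, each of $q$ given variables occurring exactly once. It has a value $\rho(s)\in A*R$ on every tuple $s$. If $\rho\neq0$ and the $s_i$ are linearly independent, then $\rho(s)\neq0$.
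\end{para}

\begin{lemma}\label{lem:form}
Suppose that $K(A,B)$ contains a non-zero element $r$ of length $\ell$. Then there is a non-zero multilinear form $\rho$, whose words have at most $\ell$ syllables, such that $\rho(s)\in K(A,R)$ for every null tuple $s$ in every algebra $R$.
\end{lemma}

\begin{proof}
Choose a basis of $B$, and expand $r$ in basis words. Among the words that occur, pick a word $w$ with the largest number $q$ of syllables from $B$, and call these syllables $b_1,\dots,b_q$ in order. Since $A$ embeds in $A\circ B$, we have $q\geq1$.

Apply Lemma~\ref{lem:pol} to the maps $\varphi_i(b)=be_{0i}$ from $B$ to $M_{q+1}(B)$, for $0\leq i\leq q$. Each $\varphi_S$ is an injective homomorphism, because $e_{00}+\sum_{i\in S}e_{0i}$ is idempotent. The alternating sum is therefore a relation $r_1$. It belongs to $K(A,P)$, where $P=\bigoplus_{i\geq1}Be_{0i}$ has zero multiplication.

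For a null tuple $s$, consider the linear map $P\to R$ which sends $b_ie_{0i}$ to $s_i$, and sends $be_{0i}$ to zero for every basis element $b\neq b_i$. It is a homomorphism. It takes $r_1$ to $\rho(s)$, for a multilinear form $\rho$ independent of $s$ whose words have at most $\ell$ syllables. By Proposition~\ref{prop:fun} we have $\rho(s)\in K(A,R)$. Finally, replace the syllables $b_1,\dots,b_q$ of $w$ by the $q$ variables in their natural order. The coefficient of the resulting word in $\rho$ is the coefficient of $w$ in $r$, so $\rho\neq0$.
\end{proof}

\begin{prop}\label{prop:finite}
If there is a non-zero relation of length $\ell$, then there is a non-zero differentiable relation of length at most $\ell$.
\end{prop}

\begin{proof}
Let $\rho$ be as in Lemma~\ref{lem:form}, and put $t_i=e_{i,q+i}\in M_{2q}(k)$ for $1\leq i\leq q$. The tuple $t$ is null and linearly independent. So $\rho(t)$ is a non-zero element of $K(A,M_{2q}(k))$, of length at most $\ell$.

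Let $B'$ contain $M_{2q}(k)$, and put $R=(B')^+$. By heredity it is enough to show that
\[
\delta_z\rho(t)=\sum_i\rho(t_1,\dots,[z,t_i],\dots,t_q)
\]
lies in $K(A,R)$ for every $z\in R$. Put $e_a=e_{aa}$ for $1\leq a\leq2q$, and $e_0=1-\sum_{a\geq1}e_a$. By linearity we may assume that $z\in e_aRe_b$ for some $0\leq a,b\leq2q$.

If $a=b$, then $[z,t_i]\in e_iRe_{q+i}$. Each tuple in the displayed sum is then null, and we are done.

Let $a\neq b$. Then $z^2=0$, so the tuple $s$ with $s_h=(1+z)t_h(1-z)$ is null. Observe that $zt_h=0$ unless $b=h$, and $t_hz=0$ unless $a=q+h$. If one of these two conditions holds for no $h\in\{1,\dots,q\}$, multilinearity gives $\delta_z\rho(t)=\rho(s)-\rho(t)$, which is a relation.

Otherwise $b=i$ and $a=q+j$ for some $i,j\in\{1,\dots,q\}$, possibly equal. Then
\[
\delta_z\rho(t)=\rho(s)-\rho(t)+\rho(s'),
\]
where $s'$ is obtained from $t$ by multiplying the $i$th entry by $z$ on the left and the $j$th entry by $z$ on the right. All the entries of $s'$ lie in $fR(1-f)$, for the idempotent
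\[
f=e_1+\dots+e_q-e_i+e_{q+j}.
\]
So $s'$ is null as well, and all three terms on the right are relations.
\end{proof}

\end{document}
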